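\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lo}{^{\mathrm{lo}}}
\newcommand{\hi}{^{\mathrm{hi}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\meas}{meas}

\title{Comparison of Floquet Modes in the KAM Theorem\\ for the NLS on $\T^d$}
\author{Claude}
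\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Procesi and Xu on analytic, reducible and linearly
stable quasi-periodic solutions of a nonlinear Schr\"odinger equation on $\T^d$. No T\"oplitz
property is carried through the iteration: the normal frequencies are compared by applying
Green's identity to the original linearized equation. The argument also proves their abstract
KAM theorem for quasi-T\"oplitz perturbations.
\end{abstract}

\section{Introduction}

This paper is concerned with quasi-periodic solutions of
\begin{equation}\label{nls}
\ii u_t-\Delta u+\mathbb M_\xi u+f(|u|^2)u=0,\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $f$ is real analytic near $0$ and vanishes there. We are given distinct sites
$\n_1=0,\n_2,\dots,\n_b$ in $\Z^d$, and $\Z^d_1$ denotes their complement. The operator
$\mathbb M_\xi$ multiplies $e^{\ii\n_j\cdot x}$ by $\xi_j$ and annihilates all other Fourier
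modes. The parameter $\xi$ ranges over a bounded open set $\cO\subset\R^b$. We prove the main
result of Procesi and Xu \cite{PX}.

\begin{Theorem}\label{thm1}
For all $\xi$ in a Cantor set $\mathcal C\subset\cO$ of positive measure, equation \eqref{nls}
has quasi-periodic solutions with $b$ frequencies which are analytic in $(t,x)$ and have
arbitrarily small amplitude. They are linearly stable. Near the invariant tori which they fill
there are analytic symplectic coordinates in which the Hamiltonian is
\[
\omega^\infty\cdot I+\sum_{n\in\Z^d_1}\Omega^\infty_n|z_n|^2
+O\big(|I|^2+|I|\,\|z\|+\|z\|^3\big),
\]
with real constants $\omega^\infty$ and $\Omega_n^\infty$.
\end{Theorem}

We deduce it from an abstract statement, Theorem \ref{thm2}, which also contains the abstract
KAM theorem of \cite{PX} (see Proposition \ref{qt}).

We first recall some earlier work. The KAM theorems of Kuksin \cite{K} and P\"oschel \cite{P}
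are designed for simple normal frequencies. On $\T^d$, Bourgain \cite{B1,B2} constructed
quasi-periodic solutions by a method which does not give their linear stability. Geng and You
\cite{GY1} observed that conservation of momentum keeps the normal form diagonal, and treated
smoothing nonlinearities. Eliasson and Kuksin \cite{EK} obtained reducibility for local
nonlinearities, even $x$-dependent ones, by means of T\"oplitz--Lipschitz matrices. Versions of
their method which use the momentum are in \cite{GXY,GY2,HSY}. Procesi and Xu \cite{PX}
introduced quasi-T\"oplitz functions for the same purpose, and a variant of that class gives
finer asymptotics of the frequencies when $d=2$ \cite{HLMP}.

These works on local nonlinearities face a common obstacle. At step $\nu$ of the iteration, the
normal frequencies are $\Omega_m^\nu=|m|^2+\tilde\Omega^\nu_m$, and one needs lower bounds for
\begin{equation}\label{mel}
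|k\cdot\omega^\nu+\Omega^\nu_m-\Omega^\nu_n|,\qquad n-m=\textstyle\sum_j k_j\n_j .
\end{equation}
Each $k$ gives infinitely many conditions, and $\tilde\Omega_m^\nu$ does not tend to zero with
$1/|m|$. The Hessian of the initial perturbation is a T\"oplitz matrix, but the first change of
variables destroys this property. The remedy has been to define a class of approximately
T\"oplitz Hamiltonians, and to show that it is stable under Poisson brackets, flows and the
homological equation. This is the longest part of the proofs, and we dispense with it.

\subsection{Short description of the method}

We run an ordinary KAM iteration, which uses no T\"oplitz structure (Section \ref{s:step}). Let
$\Phi_\nu$ be the change of variables after $\nu$ steps. The derivative
$\partial_{z_m}\Phi_\nu$ on the torus is an approximate Floquet mode, with exponent
$\Omega^\nu_m$, of the linearization of the \emph{original} equation. Translating its Fourier
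indices by $-m$ gives a vector $\psi=(\psi_p(\vt))_{p\in\Z^d}$, concentrated near $p=0$, with
\[
(\ii\,\omega^\nu\cdot\partial_\vt+h+\mathsf A)\psi\approx\tilde\Omega^\nu_m\psi,
\qquad h_p=2m\cdot p+|p|^2 .
\]
For \eqref{nls} the Hermitian matrix $\mathsf A$ is the same for all large $m$ near $p=0$,
because it comes from a multiplication operator. If $\psi'$ and $h'$ belong to another site
$m'$, Green's identity therefore gives
\[
(\tilde\Omega^\nu_m-\tilde\Omega^\nu_{m'})\langle\psi,\psi'\rangle
\approx\langle(h-h')\psi,\psi'\rangle .
\]
The equation also shows that $h\psi$ and $h'\psi'$ are bounded. Hence the right side is $O(1/R)$
if, for every short vector $p$, the numbers $p\cdot m$ and $p\cdot m'$ are either equal or both
larger than $R$ in modulus. A pigeonhole argument sorts the relevant sites into few classes of
this kind, and one condition \eqref{mel} for each class is enough.

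The new ingredient is this comparison (Proposition \ref{compare}). The sorting in Section
\ref{s:aff} is a reduced form of the ``cuts'' of \cite{PX}. The majorant norm is that of
\cite{BBP,PX}, and the iteration on a fixed domain is Kolmogorov's scheme as used in \cite{HSY}.
Cutting off the small divisors smoothly is a standard device. Approximate eigenfunctions are a
classical tool for time-independent Schr\"odinger operators on tori; see for instance
\cite{BLM}. We use no result from these papers. Like \cite{PX}, we rely on conservation of
momentum, so we do not recover the $x$-dependent case of \cite{EK}.

\section{Notations and definitions}

\subsection{Spaces and norms}

Let $C_1=\max(1,|\n_1|,\dots,|\n_b|)$. For $k\in\Z^b$ put $|k|=\sum|k_j|$ and
$\pi(k)=\sum k_j\n_j$, so that $|\pi(k)|\le C_1|k|$. We use the Euclidean norm on $\Z^d$, and
the sup norm for $\xi$ and $\omega$.

Points of the complex phase space are written $\zeta=(\vt,y)$, where $y=(I,z,\bar z)$,
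$\vt\in(\mathbb C/2\pi\Z)^b$, $I\in\mathbb C^b$, and $z,\bar z$ are indexed by $\Z^d_1$. A point
is real if $\vt,I$ are real and $\bar z$ is the conjugate of $z$. Fix $\rho>0$. Each coordinate
$\zeta_a$ has a weight $w_a$, equal to $1$ for $\vt_j,I_j$ and to $w_n=e^{\rho|n|}|n|^{d+1}$ for
$z_n,\bar z_n$. The norm of $\ell^1_w$ is $\|\zeta\|=\sum w_a|\zeta_a|$, while $\ell^2$ is
unweighted. For $0<s\le1$ set
\[
D_s=\{\max_j|\mathrm{Im}\,\vt_j|<s,\ \|y\|<s\},\quad
X_F=(F_I,-F_\vt,\ii F_{\bar z},-\ii F_z)=J\nabla F,\quad \{G,F\}=DG\cdot X_F .
\]
Hamiltonians are real on real points and are taken modulo functions of $\xi$ alone.

Functions are series in the monomials $e^{\ii k\cdot\vt}I^lz^\alpha\bar z^\beta$. The
coefficients are $C^1$ functions of $\xi$, with the algebra norm
$|c|_\cO=\sup_\cO|c|+\Lip_\cO c$. The \emph{degree} of a monomial is
$2|l|+|\alpha|+|\beta|$, and the bracket of terms of degrees $p$ and $q$ has degree $p+q-2$. We
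write $F=F\lo+F\hi$, where $F\lo$ collects the terms of degree at most $2$. The majorant
$\underline F(t,y)$ is obtained by replacing each coefficient $c$ by $|c|_\cO$ and
$e^{\ii k\cdot\vt}$ by $e^{t|k|}$. For a vector field $X$ and a Hamiltonian $F$ we set
\[
\|X\|_s=\sup_{y\ge0,\ \|y\|\le s}\ \sum_a w_a\,\underline{X_a}(s,y),\qquad \|F\|_s=\|X_F\|_s .
\]
Deleting monomials does not increase this norm. Multiplying each coefficient by a function of
norm at most $\Lambda$ increases it by at most the factor $\Lambda$. If $F$ contains only
harmonics $|k|\ge K$, then $\|F\|_{s-\sigma}\le e^{-K\sigma}\|F\|_s$.

A Hamiltonian \emph{conserves momentum} if all its monomials satisfy
$\pi(k)+\sum_n(\alpha_n-\beta_n)n=0$. Equivalently, it is invariant under the translations
\begin{equation}\label{transl}
\vt_j\mapsto\vt_j+\n_j\cdot x,\qquad z_n\mapsto e^{\ii n\cdot x}z_n,\qquad
\bar z_n\mapsto e^{-\ii n\cdot x}\bar z_n\qquad(x\in\R^d).
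\end{equation}
Brackets preserve this property, and the flow of such a Hamiltonian commutes with \eqref{transl}.

\begin{Lemma}\label{cauchy}
Let $0<\sigma<s$, and put $\cL_FG=DG\cdot X_F$ for a Hamiltonian or a vector field $G$. Then
\begin{gather*}
\|DX\cdot Y\|_{s-\sigma}\le\sigma^{-1}\|X\|_s\|Y\|_{s-\sigma},\qquad
\|\{G,F\}\|_{s-\sigma}\le2\sigma^{-1}\|G\|_s\|F\|_s,\\
\tfrac1{j!}\|\cL_F^jG\|_{s-\sigma}\le(2e\sigma^{-1}\|F\|_s)^j\|G\|_s .
\end{gather*}
If $\|F\|_s\le\sigma/4e$, the time-one map $\phi_F$ of $X_F$ sends $D_{s-\sigma}$ symplectically
into $D_s$. It satisfies $G\circ\phi_F=\sum_j\cL_F^jG/j!$ and
$\|\phi_F-\id-X_F\|_{s-\sigma}\le4e\sigma^{-1}\|F\|_s^2$.
\end{Lemma}

\begin{proof}
Let $y\ge0$, $\|y\|\le s-\sigma$, and $(\eta_\vt,\eta_y)=\underline Y(s-\sigma,y)$. The function
$g_a(t)=\underline{X_a}(s-\sigma+t\|\eta_\vt\|,\,y+t\eta_y)$ has nonnegative Taylor
coefficients. So the majorant of $DX_a\cdot Y$ is at most $g_a'(0)\le g_a(\lambda)/\lambda$,
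where $\lambda=\sigma/\|Y\|_{s-\sigma}$. Summing over $a$ gives the first bound. The second
follows from $X_{\{G,F\}}=DX_G\cdot X_F-DX_F\cdot X_G$. For the third, take $j$ steps of size
$\sigma/j$ and use $j^j\le e^jj!$. Finally, the flow exists for complex times $|t|<4e$, and the
last assertions follow from its Taylor series in $t$.
\end{proof}

\begin{Lemma}\label{schur}
The following hold on $D_{s-\sigma}$.
\begin{itemize}
\item[(i)] $\|DX_F\|_{\ell^2}\le\sigma^{-1}\|F\|_s$. Each entry $(DX_F)_{aa'}$, and also its
majorant at $t=s-\sigma$, is at most $\sigma^{-1}\|F\|_s\min(w_a/w_{a'},w_{a'}/w_a)$.
\item[(ii)] If $\Phi$ is symplectic and $\|\Phi-\id\|_s\le\sigma/20$, then
$\|D\Phi-1\|_{\ell^2}\le1/10$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that a matrix $B$ and its transpose have norm at most $c$ on $\ell^1_w$. Then the entry
bound holds with constant $c$, and $\|B\|_{\ell^2}\le c$ by Schur's test with the weights $w$.
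Lemma \ref{cauchy} with constant $Y$ bounds $DX_F$, its majorant, and $D\Phi-1$ on $\ell^1_w$.
For the transposes, note that $J$ is an isometry, that $DX_F=JD^2F$ with $D^2F$ symmetric, and
that $D\Phi^\top=J^{-1}(D\Phi)^{-1}J$.
\end{proof}

Since $w_n\ge|n|^2$, the function $\sum|n|^2z_n\bar z_n$ is holomorphic on $D_s$, although its
vector field is unbounded. For any holomorphic $H$ and any $\Phi$ as in (ii), the chain rule and
the formula for $D\Phi^\top$ give, component by component,
\begin{equation}\label{conj}
X_H\circ\Phi=D\Phi\cdot X_{H\circ\Phi}.
\end{equation}

\section{Affine subspaces}\label{s:aff}

Fix $\tau_0>b+d$ and put $\tau_1=(4d)^{d+1}(\tau_0+1)$. Given a large integer $K$, define
\[
R_0=K^{\tau_0},\qquad R_{j+1}=R_j^{4d+1},\qquad \cB_K=\{v\in\Z^d:\ 0<|v|<C_1K\}.
\]
Note that $R_d\le K^{\tau_1}$. For $m\in\Z^d$ let
\[
E(m,R)=\operatorname{span}_\R\{v\in\cB_K:\ |v\cdot m|\le R\}.
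\]

\begin{Definition}
Let $0\le j<d$. The point $m$ has \emph{type} $(j,\mathfrak a)$ if the spaces $E(m,R_j)$ and
$E(m,R_{j+1})$ are the same nonzero space $E$, and $\mathfrak a=m+E^\perp$.
\end{Definition}

\begin{Lemma}\label{types}
\begin{itemize}
\item[(i)] If $E(m,R_0)\ne0$, then $m$ has at least one type.
\item[(ii)] For each $j$ there are at most $C(K^dR_j)^d$ types $(j,\mathfrak a)$, where
$C=C(d,C_1)$.
\item[(iii)] Let $m,m'$ have a common type $(j,\mathfrak a)$, and let $v\in\cB_K$. If $v\in E$,
then $v\cdot m=v\cdot m'$. Otherwise $|v\cdot m|$ and $|v\cdot m'|$ both exceed $R_{j+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The chain $E(m,R_0)\subset\dots\subset E(m,R_d)$ of $d+1$ nonzero subspaces of $\R^d$ cannot
increase strictly. (ii) The space $\mathfrak a$ is defined by at most $d$ equations
$v\cdot x=p$ with $v\in\cB_K$, $p\in\Z$ and $|p|\le R_j$. (iii) The space $\mathfrak a$
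determines $E$, and $m-m'\in E^\perp$.
\end{proof}

\section{An abstract KAM theorem}

On $D_s\times\cO$ consider
\[
H=\cN+P,\qquad
\cN=\omega(\xi)\cdot I+\sum_{n\in\Z^d_1}\Omega_n(\xi)z_n\bar z_n,\qquad
\Omega_n=|n|^2+\tilde\Omega_n ,
\]
with real $C^1$ frequencies. Put
\[
V=\sum_n\tilde\Omega_nz_n\bar z_n+P,\qquad A_{nn'}=\partial_{\bar z_n}\partial_{z_{n'}}V,
\qquad\kappa=\frac s{4C_1}.
\]
Let $D^*$ be the set of real points with
$\sum|I_j|+\sum e^{\kappa|n|}w_n(|z_n|+|\bar z_n|)<s/2$. Our hypotheses are the following.

\medskip\noindent
(A1) \emph{Non-degeneracy.} The map $\omega$ is injective, and $\sup|\omega|$, $\Lip\omega$ and
$\Lip\omega^{-1}$ are at most $M$.

\smallskip\noindent
(A2) \emph{Normal frequencies.} $\sup|\tilde\Omega_n|$ and $\Lip\tilde\Omega_n$ are at most $L$,
where $LM<\frac12$. Since $M\ge1$, this implies $L<\frac12$.

\smallskip\noindent
(A3) \emph{Momentum.} $P$ conserves momentum and $\|P\|_s<\infty$.

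\smallskip\noindent
(A4) \emph{Approximate translation invariance of the Hessian.} There is a constant $C_*$ with
the following property. Let $K\ge C_*$, let $m,m'$ have a common type $(j,\mathfrak a)$, and let
$|m|,|m'|>K^{\tau_1+1}$. Then, on $D^*\times\cO$,
\[
|A_{m+p,m+q}-A_{m'+p,m'+q}|\le C_*R_j^{-4d}\qquad\text{for all }|p|,|q|<2C_1K .
\]

\medskip
Hypothesis (A4) will be used for the given $H$ only, never for a transformed Hamiltonian. From
now on $C$ denotes constants depending only on $d$, the sites $\n_j$, $s$, $L$, $M$, $\tau_0$,
$C_*$ and the diameter of $\cO$.

\begin{Theorem}\label{thm2}
Assume (A1)--(A4). For every small $\gamma>0$ there is $\eps_*>0$, depending only on $\gamma$ and
the data just listed, such that the following holds if $\|P\|_s\le\eps\le\eps_*$. There are a
Cantor set $\cO_\gamma\subset\cO$ with $\meas(\cO\setminus\cO_\gamma)\le C\gamma$, real
frequencies $\omega^\infty,\Omega_n^\infty$, and real analytic symplectic maps
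$\Phi(\cdot\,;\xi):D_{s/2}\to D_s$ with these properties.
\begin{itemize}
\item[(i)] For $\xi\in\cO_\gamma$ we have
$H\circ\Phi=\omega^\infty\cdot I+\sum\Omega^\infty_nz_n\bar z_n+P_\infty$ with $P_\infty\lo=0$.
Moreover $|\omega^\infty-\omega|_\cO\le C\eps$ and $|\Omega^\infty_n-\Omega_n|_\cO\le C\eps$.
\item[(ii)] The embedding $\Psi(\vt,\xi)=\Phi(\vt,0;\xi)$ is analytic in $\vt$ and $C^1$ in
$\xi$. On $\cO_\gamma$, the difference $\Psi-(\vt,0)$ and its $\xi$-derivative are at most
$C\eps/\gamma^2$.
\item[(iii)] For $\xi\in\cO_\gamma$, the curves $t\mapsto\Psi(\vt+\omega^\infty t,\xi)$ are
linearly stable quasi-periodic solutions. Precisely, in the new coordinates every solution of
the linearized system has constant $I$-part and bounded $(z,\bar z)$-part, and its $\vt$-part
grows at most linearly.
\end{itemize}
\end{Theorem}

The next statement is proved in the appendix, where the definitions are recalled. It shows that
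Theorem \ref{thm2} contains \cite[Theorem 2]{PX}.\footnote{As usual, we read the Whitney $C^1$
bounds of \cite{PX} as including the Lipschitz constant. The measure estimates need this on a
general open set.}

\begin{Proposition}\label{qt}
If $P$ and $\sum\tilde\Omega_nz_n\bar z_n$ are quasi-T\"oplitz in the sense of \cite{PX}, then
(A4) holds after scaling the domain. The constant $C_*$ is uniform for given quasi-T\"oplitz
parameters and bounded quasi-T\"oplitz norms.
\end{Proposition}

\subsection{Application to the NLS}

Give $\T^d$ its normalized measure, and let $g'=f$, $g(0)=0$. Fix $I^0\in[2,4]^b$ and a small
$r>0$, and substitute
\[
u=rU,\qquad
U=\sum_{j=1}^b\sqrt{I_j^0+I_j}\;e^{\ii(\vt_j+\n_j\cdot x)}+\sum_{n\in\Z^d_1}z_ne^{\ii n\cdot x}.
\]
Then \eqref{nls} becomes the Hamiltonian system of $\cN+P$, where
\[
\omega_j=|\n_j|^2+\xi_j,\qquad\tilde\Omega_n=0,\qquad P=r^{-2}\int_{\T^d}g(r^2U\bar U)\,dx .
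\]
Hypotheses (A1) and (A2) are clear, and $P$ is invariant under \eqref{transl}. The space
$\ell^1(\Z^d)$ with weight $e^{\rho|n|}\max(1,|n|)^{d+1}$ is a convolution algebra. The majorants
of the Fourier coefficients of $U$, $\bar U$ and of their $(\vt,I)$-derivatives are bounded in it
for $\|y\|\le1$. As $g$ has a double zero at $0$, this gives $\|P\|_1=O(r^2)$. Finally
\[
A_{nn'}=\int_{\T^d}\big(f(|u|^2)+|u|^2f'(|u|^2)\big)e^{\ii(n'-n)\cdot x}\,dx
\]
depends only on $n'-n$, so the left side in (A4) is zero.

Thus Theorem \ref{thm2} applies for all small $r$. The resulting solutions are analytic in
$(t,x)$, because $\Psi$ is analytic with values in $\ell^1_w$ and $\rho>0$. To obtain
arbitrarily small amplitudes for the same $\xi$, apply the theorem with $2^{-i}\gamma$ and
suitable $r_i\to0$, for $i\ge1$. The intersection of the resulting sets omits measure at most
$C\gamma$, and we take for $\mathcal C$ a Cantor subset of positive measure. This proves Theorem
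\ref{thm1}.

\section{KAM step and iteration}\label{s:step}

Let $\tau=b+d(\tau_1+1)+1$. Choose an integer $K_0\ge1/\gamma$ which is large compared with all
the constants $C$. Starting from $s_0=s$ and $\eps_0=\eps$, set
\[
K_\nu=2^\nu K_0,\quad\sigma_\nu=K_\nu^{-1/2},\quad s_{\nu+1}=s_\nu-4\sigma_\nu,\quad
\Lambda_\nu=K_\nu^{2\tau+2},\quad\eps_{\nu+1}=\Lambda_\nu^{-5}\eps_\nu .
\]
We take $\eps_*=\Lambda_0^{-13}$. Then, for all $\nu$,
\begin{equation}\label{seq}
s_\nu\ge\tfrac34s,\qquad\eps_\nu\le\Lambda_\nu^{-13},\qquad
\Lambda_{\nu+1}^4\eps_{\nu+1}\le\tfrac12\Lambda_\nu^4\eps_\nu,\qquad
\sum_{i\ge1}\Lambda_i^4\eps_i\le\eps .
\end{equation}

We construct $\cN_\nu=\omega^\nu\cdot I+\sum\Omega_n^\nu z_n\bar z_n$, $P_\nu$ and $\Phi_\nu$ for
\emph{all} $\xi\in\cO$, starting from $\cN$, $P$ and $\id$. We write
$\Omega_n^\nu=|n|^2+\tilde\Omega^\nu_n$. The \emph{divisor} of a monomial at step $\nu$ is
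$\delta=k\cdot\omega^\nu+(\alpha-\beta)\cdot\Omega^\nu$. Bracketing with $\cN_\nu$ on the left
multiplies the monomial by $-\ii\delta$. The monomials $1$, $I_j$ and $z_n\bar z_n$ are called
\emph{normal}. Let $\cO_0=\cO$, and let $\cO_{\nu+1}$ be the set of $\xi\in\cO_\nu$ such that
\begin{equation}\label{good}
|\delta|\ge K_\nu^{-\tau}
\end{equation}
for every non-normal, momentum conserving monomial of degree at most $2$ with $|k|<K_\nu$.

\begin{Lemma}\label{iter}
There are $\cN_\nu$, momentum conserving $P_\nu$, and real symplectic maps
$\Phi_\nu:D_{s_\nu}\to D_s$ commuting with \eqref{transl}, such that
\[
H\circ\Phi_\nu=\cN_\nu+P_\nu\quad\text{for }\xi\in\cO_\nu,\qquad
\|P_\nu\lo\|_{s_\nu}\le\eps_\nu .
\]
Each of the increments
\[
\|P_{\nu+1}-P_\nu\|_{s_{\nu+1}},\quad\|\Phi_{\nu+1}-\Phi_\nu\|_{s_{\nu+1}},\quad
|\omega^{\nu+1}-\omega^\nu|_\cO,\quad|\Omega_n^{\nu+1}-\Omega_n^\nu|_\cO
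\]
is at most $\Lambda_\nu^4\eps_\nu$. Moreover $|\omega^\nu-\omega|_\cO\le C\eps$ and
$|\Omega^\nu_n-\Omega_n|_\cO\le C\eps$.
\end{Lemma}

\begin{proof}
Assume that step $\nu$ has been reached. By \eqref{seq} the earlier increments sum to at most
$2\Lambda_0^{-9}$. In particular $\|P_\nu\|_{s_\nu}\le1$, $\|\Phi_\nu-\id\|_{s_\nu}\le1$, and
$\Lip\delta\le CK_\nu$ for the divisors in \eqref{good}. We drop the index $\nu$ from
$\cN,P,K,\sigma,\Lambda$.

\emph{The homological equation.} Fix an odd $C^1$ function $\chi$ with $\chi(t)=1/t$ for
$|t|\ge1$. Define an operator $\cG=\cG_\nu$ on momentum conserving Hamiltonians of degree at most
$2$ as follows. It multiplies each monomial with $|k|<K$ by $-\ii K^\tau\chi(K^\tau\delta)$, and
deletes the other monomials. It preserves reality and has norm at most $CK^{2\tau+1}$.

Let $SQ=\{P\hi,\cG Q\}\lo$. The operator $S$ raises degrees by at least one, so $S^3=0$. Hence
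\[
Q=(1+S+S^2)P\lo\quad\text{solves}\quad Q=P\lo+\{P\hi,F\}\lo,\qquad\text{where }F=\cG Q .
\]
Write $Q=[Q]+Q^<+Q^\ge$. Here $[Q]$ is the normal part, $Q^\ge$ contains the harmonics
$|k|\ge K$, and $Q^<$ is the rest. For $\xi\in\cO_{\nu+1}$ we have $\{\cN,F\}=-Q^<$. For such
$\xi$ the Lie series therefore gives $(\cN+P)\circ\phi_F=\cN_{\nu+1}+P_{\nu+1}$, where
\begin{gather*}
\cN_{\nu+1}=\cN+[Q],\qquad P_{\nu+1}=P\hi+\{P\hi,F\}\hi+Z,\\
Z=Q^\ge+\{P\lo,F\}+\sum_{j\ge2}\frac1{j!}\cL_F^{j-1}\big(\{P,F\}-Q^<\big).
\end{gather*}
We take these formulas, and $\Phi_{\nu+1}=\Phi_\nu\circ\phi_F$, as definitions for all
$\xi\in\cO$.

\emph{Estimates.} By Lemma \ref{cauchy},
$\|SQ'\|_{t-\sigma}\le\Lambda\|P\|_{s_\nu}\|Q'\|_t$ for any $Q'$ and $t\le s_\nu$. Thus
\[
\|Q\|_{s_\nu-2\sigma}\le3\Lambda^2\eps_\nu,\qquad
\|F\|_{s_\nu-2\sigma}\le\Lambda^3\eps_\nu,\qquad
\|\{P,F\}-Q^<\|_{s_\nu-3\sigma}\le3\sqrt K\Lambda^3\eps_\nu .
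\]
In particular $\phi_F$ maps $D_{s_{\nu+1}}$ into $D_{s_\nu}$. Using Lemma \ref{cauchy} again, we
obtain
\[
\|P_{\nu+1}\lo\|_{s_{\nu+1}}\le\|Z\|_{s_{\nu+1}}
\le3\Lambda^2e^{-2\sqrt K}\eps_\nu+\Lambda^7\eps_\nu^2\le\eps_{\nu+1}.
\]
The increment of $P$ is at most $3\sqrt K\Lambda^3\eps_\nu$. The increment of $\Phi$ is
\[
(\phi_F-\id)+\big((\Phi_\nu-\id)\circ\phi_F-(\Phi_\nu-\id)\big),
\]
which is at most $C\sqrt K\Lambda^3\eps_\nu$. The increments of the frequencies are coefficients
of $[Q]$, so they are at most $C\|Q\|_{s_\nu-2\sigma}$. All these bounds are smaller than
$\Lambda^4\eps_\nu$.

At the first step $\|P\|_s\le\eps$, so $\|Q-P\lo\|_{s-2\sigma}\le2\Lambda_0\eps^2$ and
$\|Q\|_{s-2\sigma}\le2\eps$. Together with \eqref{seq}, this proves the last assertion.
\end{proof}

The same first-step bound, Lemma \ref{cauchy} and \eqref{seq} give
\begin{equation}\label{first}
\|\Phi_\nu-\id-X_{\cG_0P\lo}\|_{s_\nu}\le2\eps\qquad(\nu\ge1).
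\end{equation}
We also record that $\|\Phi_\nu-\id\|_{3s/4}\le2\Lambda_0^{-9}$. So Lemma \ref{schur}(ii) applies
to $\Phi_\nu$ on $D_{s/2}$, and $\Phi_\nu(D_{s/2})\subset D_{3s/4}$.

\section{The sets $\cO_\nu$}

In this section $\nu$ is fixed and $K=K_\nu$.

\subsection{Comparison of the normal frequencies}

Fix $\xi\in\cO_\nu$ and $m\in\Z^d_1$. Let $W(\vt)=\partial_{z_m}\Phi_\nu(\vt,0)$. For
$p,q\in\Z^d$ define
\[
\psi_p(\vt)=W_{z_{m+p}}(\vt),\qquad
\mathsf A_{pq}(\vt)=A_{m+p,m+q}\big(\Phi_\nu(\vt,0)\big),\qquad h_p=|m+p|^2-|m|^2 .
\]
Entries which refer to a site outside $\Z^d_1$ are set equal to zero. We regard $h$ as a diagonal
matrix, and denote by $\mathbf e_0$ the unit vector at $p=0$.

\begin{Lemma}\label{mode}
For real $\vt$, the point $\Phi_\nu(\vt,0)$ lies in $D^*$, and $\mathsf A$ is Hermitian with
$\|\mathsf A\|_{\ell^2}\le C$. Furthermore
\begin{gather}
\|\psi-\mathbf e_0\|_{\ell^2}\le\tfrac1{10},\qquad\sum_pe^{\kappa|p|}|\psi_p|\le C,\qquad
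\|h\psi\|_{\ell^2}\le C,\label{psi}\\
\big\|(\ii\,\omega^\nu\cdot\partial_\vt+h+\mathsf A-\tilde\Omega^\nu_m)\psi\big\|_{\ell^2}
\le C(\eps_\nu+|m|^{-2}).\label{eig}
\end{gather}
\end{Lemma}

\begin{proof}
Put $\zeta_0=(\vt,0)$ and $B=DX_V(\Phi_\nu(\zeta_0))$. Lemma \ref{schur} gives
$\|B\|_{\ell^2}\le C$ and the first bound in \eqref{psi}. The $(z,z)$ block of $B$ is $\ii A$, and
$A$ is Hermitian at real points because $V$ is real.

Since $\Phi_\nu$ commutes with \eqref{transl}, the function $\psi_p$ contains only harmonics with
$\pi(k)=p$, and for these $\kappa|p|\le s|k|/4$. As $|\psi_p|\le2$ on the strip of width $s/2$,
its Fourier coefficients are at most $2e^{-s|k|/2}$. This proves the second bound in \eqref{psi}.
In the same way, the $z_n$ and $\bar z_n$ components of $\Phi_\nu(\zeta_0)$ contain only harmonics
with $\pi(k)=\pm n$. So the sum defining $D^*$ is at most $\|\Phi_\nu-\id\|_{s/2}<s/2$.

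Let $e_m$ be the unit vector along $z_m$. Let $\Gamma$ be the diagonal matrix equal to $0$ on
$\vt,I$, to $|n|^2$ on $z_n$, and to $-|n|^2$ on $\bar z_n$. Evaluate \eqref{conj} for $\Phi_\nu$
at $\zeta_0+te_m$, and differentiate at $t=0$. This gives
\begin{gather}
(\ii\Gamma+B)W=\omega^\nu\cdot\partial_\vt W+\ii\Omega_m^\nu W+\mathcal E,\label{lin}\\
\mathcal E=D^2\Phi_\nu(\zeta_0)\big[e_m,X_{P_\nu}(\zeta_0)\big]
+D\Phi_\nu(\zeta_0)\,DX_{P_\nu}(\zeta_0)e_m .\nonumber
\end{gather}
We claim that $\|\mathcal E\|_{\ell^2}\le C(\eps_\nu+|m|^{-2})$. The vector
$X_{P_\nu}(\zeta_0)=X_{P_\nu\lo}(\zeta_0)$ has norm at most $\eps_\nu$. The function
$D\Phi_\nu\,e_m$ is holomorphic and bounded in $\ell^2$ on $D_{s/2}$. So Cauchy's estimate bounds
the first term of $\mathcal E$ by $C\eps_\nu$. In the second term, $P_\nu\lo$ contributes at most
$C\eps_\nu$ by Lemma \ref{schur}(i). By counting degrees, the only nonzero components of
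$DX_{P_\nu\hi}(\zeta_0)e_m$ are the $b$ components along $\vt$. By the entry bound in the same
lemma, these are at most $C/w_m\le C|m|^{-2}$. The claim follows.

Cauchy's estimate also bounds $\omega^\nu\cdot\partial_\vt W$ in $\ell^2$. Therefore \eqref{lin}
yields
\[
\|(\Gamma-|m|^2)W\|_{\ell^2}\le C .
\]
On the $z$ components this is the third bound in \eqref{psi}. On all other components
$|\Gamma_a-|m|^2|\ge|m|^2$, so that part of $W$ has $\ell^2$ norm at most $C|m|^{-2}$. The $z$
components of \eqref{lin}, multiplied by $-\ii$, now give \eqref{eig}.
\end{proof}

\begin{Proposition}\label{compare}
Let $m_0,m_0'$ have a common type $(j,\mathfrak a)$, with $|m_0|,|m_0'|>K^{\tau_1+1}$. Let
$m=m_0+p_0$ and $m'=m_0'+p_0$, where $p_0\in\Z^d$ and $|p_0|<C_1K$. Then
\[
|\tilde\Omega^\nu_m(\xi)-\tilde\Omega^\nu_{m'}(\xi)|\le CR_j^{-4d}
\qquad\text{for all }\xi\in\cO_\nu .
\]
\end{Proposition}

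\begin{proof}
Put $\eta=R_j^{-4d}$. Since $\eta\ge K^{-\tau_1}$, the numbers $\eps_\nu$, $|m|^{-2}$,
$|m'|^{-2}$ and $e^{-\kappa K}$ are all $O(\eta)$. Let $\psi',h',\mathsf A'$ correspond to $m'$.
We work in $L^2(\T^b;\ell^2(\Z^d))$, with normalized measure on $\T^b$. The operators
$\ii\omega^\nu\cdot\partial_\vt$ and $\mathsf A'$ are symmetric there. Pair \eqref{eig} for $m$
with $\psi'$, pair $\psi$ with \eqref{eig} for $m'$, and subtract:
\begin{equation}\label{green}
(\tilde\Omega^\nu_m-\tilde\Omega^\nu_{m'})\langle\psi,\psi'\rangle
=\langle(h-h')\psi,\psi'\rangle+\langle(\mathsf A-\mathsf A')\psi,\psi'\rangle+O(\eta).
\end{equation}
By \eqref{psi}, $|\langle\psi,\psi'\rangle|\ge\frac12$.

In the term with $\mathsf A-\mathsf A'$, the entries with $|p|,|q|<K$ are $O(\eta)$ by (A4), and
$\psi,\psi'$ are bounded in $\ell^1$. The other entries contribute $O(e^{-\kappa K})$ by
\eqref{psi}. So this term is $O(\eta)$.

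Let $\Sigma=\{p:h_p\ne h'_p\}=\{p:p\cdot m_0\ne p\cdot m_0'\}$. If $p\in\Sigma$ and $|p|<K$, then
Lemma \ref{types}(iii) gives
\[
|h_p|,\ |h_p'|\ \ge\ 2R_{j+1}-CK^2\ \ge\ \eta^{-1}.
\]
We apply the third bound in \eqref{psi} for $|p|<K$, and the second for $|p|\ge K$. It follows
that $\mathbf 1_\Sigma\psi$ and $\mathbf 1_\Sigma\psi'$ have norm $O(\eta)$. Consequently
\[
\langle(h-h')\psi,\psi'\rangle
=\langle h\psi,\mathbf 1_\Sigma\psi'\rangle-\langle\mathbf 1_\Sigma\psi,h'\psi'\rangle=O(\eta),
\]
and \eqref{green} gives the result.
\end{proof}

\subsection{Measure estimate}

Let $\delta$ be the divisor of a monomial of degree at most $2$ with $k\ne0$. Then
\begin{equation}\label{one}
\meas\{\xi\in\cO:\ |\delta|<\lambda\}\le C\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
To see this, take $\omega=\omega(\xi)$ as the variable. The function $\delta-k\cdot\omega$ has
Lipschitz constant at most $2LM+C\eps|k|$. So on each line with direction
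$(\operatorname{sign}k_j)_j$, the difference quotients of $\delta$ are at least
$|k|-2LM-C\eps|k|\ge\frac12(1-2LM)$. Now \eqref{one} follows from Fubini's theorem and
$\Lip\omega^{-1}\le M$.

\begin{Lemma}\label{measure}
$\meas(\cO_\nu\setminus\cO_{\nu+1})\le C/K_\nu$.
\end{Lemma}

\begin{proof}
We go through the monomials in \eqref{good}. Let first $k=0$. Since $0\notin\Z^d_1$, conservation
of momentum leaves only $z_mz_{-m}$ and $\bar z_m\bar z_{-m}$. For these
$|\delta|\ge2-2L-C\eps\ge1$.

Let now $0<|k|<K$. A monomial contains at most two normal sites, and momentum determines one of
them from $k$ and the other. So there are at most $CK^{b+d(\tau_1+1)}=CK^{\tau-1}$ monomials all
of whose sites have modulus at most $2K^{\tau_1+1}$. By \eqref{one}, they exclude a set of measure
at most $C/K$.

Each remaining monomial contains two sites $m,n$, both of modulus greater than $K^{\tau_1+1}$. For
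$z_mz_n$ and $\bar z_m\bar z_n$ we have $|\delta|\ge1$. For $e^{\ii k\cdot\vt}z_m\bar z_n$ we have
$n=m+\pi(k)$, and the divisor is
\[
\delta_{k,m}=k\cdot\omega^\nu-2\pi(k)\cdot m-|\pi(k)|^2
+\tilde\Omega^\nu_m-\tilde\Omega^\nu_{m+\pi(k)} .
\]
If $\pi(k)=0$, this is $k\cdot\omega^\nu$, which has already been counted. If
$|\pi(k)\cdot m|>R_0$, then $|\delta_{k,m}|\ge1$. Otherwise $0\ne\pi(k)\in E(m,R_0)$, and $m$ has
a type by Lemma \ref{types}(i).

Fix $k$ and a type $(j,\mathfrak a)$. Among the sites of this last kind which have that type,
choose one and call it $m'$. For any other such site $m$, Lemma \ref{types}(iii) gives
$\pi(k)\cdot m=\pi(k)\cdot m'$. Proposition \ref{compare}, with $p_0=0$ and with $p_0=\pi(k)$,
then gives $|\delta_{k,m}-\delta_{k,m'}|\le CR_j^{-4d}$ on $\cO_\nu$. Since
$K^{-\tau}\le R_j^{-4d}$, all the sets $\{\xi\in\cO_\nu:|\delta_{k,m}|<K^{-\tau}\}$ lie in the
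single set $\{|\delta_{k,m'}|<CR_j^{-4d}\}$. By \eqref{one} and Lemma \ref{types}(ii), the total
measure excluded in this way is at most
\[
C\sum_{j<d}K^b(K^dR_j)^dR_j^{-4d}\le CK^{b+d^2-3d\tau_0}\le C/K .\qedhere
\]
\end{proof}

\section{Convergence}

We complete the proof of Theorem \ref{thm2}. By Lemma \ref{iter} and \eqref{seq}, the sequences
$\Phi_\nu-\id$ and $P_\nu$ converge in $\|\cdot\|_{3s/4}$, and the frequencies converge in
$|\cdot|_\cO$. Call the limits $\Phi-\id$, $P_\infty$, $\omega^\infty$ and $\Omega_n^\infty$. The
map $\Phi$ is symplectic, and (i) holds on $\cO_\infty=\bigcap_\nu\cO_\nu$. By Lemma
\ref{measure}, $\meas(\cO\setminus\cO_\infty)\le C/K_0\le C\gamma$.

The Fourier coefficients of the components of $\Psi-(\vt,0)$ are $C^1$ on $\cO$. Their norms are
summable with the weights $w_ae^{s|k|/2}$. So $\Psi$ has the regularity stated in (ii).

To estimate $\Psi$, consider the divisors at step $0$ of the monomials with $k\ne0$ which contain
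at most one normal variable. There are at most three such divisors for each $k$. Remove from
$\cO_\infty$ the parameters for which one of them is smaller than $\gamma|k|^{-b-1}$ in modulus.
By \eqref{one} this costs measure at most $C\gamma$. Only these monomials contribute to
$X_{\cG_0P\lo}(\vt,0)$, and on $\cO_1$ the operator $\cG_0$ divides them by $\ii\delta$. So on the
remaining set this vector and its $\xi$-derivative are at most $C\eps/\gamma^2$ for
$|\mathrm{Im}\,\vt|<s/2$. With \eqref{first}, this proves (ii).

Discarding a further set of measure at most $\gamma$, we make the remaining set compact, totally
disconnected and perfect. This is $\cO_\gamma$.

By (i) and \eqref{conj}, the curves in (iii) are solutions. In the new coordinates, the
linearized system along $\vt(t)=\vt+\omega^\infty t$ is
\[
\dot{\hat I}=0,\qquad
\dot{\hat z}_n=\ii\Omega_n^\infty\hat z_n
+\ii\,\partial_I\partial_{\bar z_n}P_\infty(\vt(t),0)\cdot\hat I,
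\]
together with the conjugate equation, while $\dot{\hat\vt}$ is a bounded linear function of
$(\hat I,\hat z,\hat{\bar z})$. The forcing term is analytic and contains only harmonics with
$\pi(k)=n$. For such $k$, take the least $\nu$ with $|k|<K_\nu$. Then \eqref{good} and Lemma
\ref{iter} give
\[
|k\cdot\omega^\infty-\Omega_n^\infty|\ge K_\nu^{-\tau}-CK_\nu\Lambda_\nu^4\eps_\nu
\ge\tfrac12\max(K_0,2|k|)^{-\tau}.
\]
Hence the forced equation has a quasi-periodic solution which is bounded in $\ell^1_w$.
Subtracting it leaves $\dot{\hat z}_n=\ii\Omega_n^\infty\hat z_n$, with real $\Omega_n^\infty$.
This proves (iii). \qed

\appendix
\section{Proof of Proposition \ref{qt}}

This appendix is not needed for Theorem \ref{thm1}.

The Hamiltonians of \cite{PX} are defined for $|\mathrm{Im}\,\vt|<s$, $|I|<r^2$ and
$\|z\|,\|\bar z\|<r$. Scale $I$ by $r^2$ and $z,\bar z$ by $r$, divide $H$ by $r^2$, and replace
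$s$ by $\min(s,1)$. The domain then contains $D_s$, and $\|\cdot\|_s$ is at most a constant times
the norm of \cite{PX}. We take the same $\tau_0$ and $\tau_1$ as that paper.

We recall its definitions in our notation. Fix $\frac12<\theta,\mu<4$. Let $K$ be an integer, and
let $\tau_0\le t\le\tau_1/4d$. Put
\[
p_i(m)=\min\{R\ge0:\ \dim E(m,R)\ge i\}.
\]
These are the constants of the ``$K$-optimal presentation'' of $m$, since a lexicographically
minimal basis is found by choosing its vectors greedily. The point $m$ has a \emph{cut} at $\ell$
if $p_\ell<\mu K^t$ and $p_{\ell+1}>\theta K^{4dt}$. Its associated affine space is then
$m+E(m,p_\ell)^\perp$.

Write $z^+=z$ and $z^-=\bar z$. A momentum conserving monomial
$e^{\ii k\cdot\vt}I^lz^\alpha\bar z^\beta z_m^\sigma z_n^{\sigma'}$ is \emph{bilinear} if
\begin{equation}\label{low}
|k|<K,\qquad\sum_i|i|(\alpha_i+\beta_i)<\mu K^3,
\end{equation}
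and if $m,n$ have modulus greater than $\theta K^{\tau_1}$ and both have a cut at the same $\ell$,
with $0<\ell<d$.

If a function is \emph{quasi-T\"oplitz}, then for all $K$ above a given threshold and all $t$, its
bilinear part can be written as $\mathcal F+K^{-4dt}\mathcal R$. Here $\mathcal F$ and
$\mathcal R$ are bilinear, and their norms and the norm of the function are at most twice its
quasi-T\"oplitz norm. Each coefficient of $\mathcal F$ depends on $m,n$ only through
$\sigma m+\sigma'n$ and the associated affine spaces. This is all that we use. By linearity, $V$
has such a decomposition.

Let $m,m',p,q$ be as in (A4), with $K$ large. Let $E$ be the space of the common type,
$\ell=\dim E$ and $R=R_j$. If $\ell=d$, then $m=m'$ and there is nothing to prove. Otherwise
define $t$ by $K^t=4R$. Then
\[
\tau_0\le t\le\tau_0(4d+1)^{d-1}+1\le\tau_1/4d .
\]
For $v\in\cB_K$ we have $|v\cdot p|\le2C_1^2K^2<R$. Therefore $E(m+p,R')=E$ whenever
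$2R\le R'\le R^{4d+1}-R$. Since $2R<\mu K^t$ and $R^{4d+1}-R>\theta K^{4dt}$, the point $m+p$ has
a cut at $\ell$, with affine space $\mathfrak a+p$. The same holds for $m'+p$, and likewise with
$q$ in place of $p$. All four points have modulus greater than $4K^{\tau_1}$.

Consequently, the terms of $A_{m+p,m+q}$ and of $A_{m'+p,m'+q}$ which satisfy \eqref{low} are
exactly those coming from the bilinear part of $V$. The function $\mathcal F$ contributes equally
to the two entries. The term $K^{-4dt}\mathcal R$ contributes $O(R^{-4d})$, by Lemma
\ref{schur}(i).

Finally, consider a term which violates \eqref{low}. At a point of $D^*$ it is at most
$\max(e^{-sK/2},e^{-\kappa\mu K^3})$ times its majorant evaluated at $(s/2,y^*)$, where
\[
y^*=\big(|I_j|,\ e^{\kappa|n|}|z_n|,\ e^{\kappa|n|}|\bar z_n|\big),\qquad\|y^*\|<s/2 .
\]
By Lemma \ref{schur}(i), these majorants sum to at most $2\|V\|_s/s$. So all such terms together
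are exponentially small in $K$, and in particular are $O(R^{-4d})$. This proves (A4). \qed

\end{document}
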